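\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\ph{\varphi}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cR{\mathcal R}

\begin{document}

\title{Elliptic islands for lima\c{c}on billiards near the cardioid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lima\c{c}on billiards join the disc to the cardioid, which is ergodic. We prove that homoclinic tangencies are dense in a whole interval of parameters ending at the cardioid. The billiard has elliptic islands, and so is not ergodic, for an open and dense set of parameters in this interval. For a residual set it has infinitely many islands.
\end{abstract}

\section{Introduction}

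The lima\c{c}on billiards were proposed in 1983 by Robnik \cite{R} as a model of the passage from integrable to chaotic motion, and they have become a standard example in quantum chaos. The table is the image of the unit disc under $w\mapsto w+\lambda w^2$, $0\le\lambda\le 1/2$. Up to a similarity, its boundary is the curve
\begin{equation}\label{lim}
z_\eps(t)=2e^{it}-(1-\eps)e^{2it},\qquad \eps=1-2\lambda .
\end{equation}
For $\eps>1/2$ the curvature is positive, and Lazutkin's caustics \cite{La} prevent ergodicity. For $\eps<1/2$ the table has a concave dimple, which closes to a cusp at $\eps=0$. This last table is the cardioid. Wojtkowski \cite{W} proved that it is hyperbolic, and its ergodicity was established by Sz\'asz \cite{Sz}, Markarian \cite{Ma}, and Liverani and Wojtkowski \cite{LW}.

In simulations the lima\c{c}ons look ergodic long before the cardioid is reached. Hayli, Dumont, Moulin-Ollagnier and Strelcyn \cite{H} nevertheless detected small islands in the nonconvex range. Dullin and B\"acker \cite{DB}, whose work is the closest to ours, continued periodic orbits from the cardioid and gave numerical evidence of islands arbitrarily close to it. They left open whether ergodicity holds for other parameters. As far as we know, it has not been proved even that nonergodic parameters accumulate at $\eps=0$.

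This leads to the following question: is there an interval of ergodic lima\c{c}ons close to the cardioid? We show in Theorem~\ref{main} that there is none. {\em For some $\eps_1>0$, an open and dense set of parameters in $(0,\eps_1)$ gives a billiard with elliptic islands.}

Islands are known to appear when certain hyperbolic billiards are softened or modified; see Turaev and Rom-Kedar \cite{TR} and Bunimovich and Grigo \cite{BG}. Our statement is the analogue of the theorem of Duarte \cite{Du} on the standard map with large parameter. Like him, we find tangencies by intersecting two large Cantor sets, in the manner of Newhouse's gap lemma \cite{N}. The standard map provides such sets through its strong expansion. The cardioid has no large parameter, its expansion degenerates along the boundary, and its derivative is unbounded at the cusp. Producing the Cantor sets is therefore the main task.

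The argument runs as follows. Reflection near an inflection point of the dimple folds a beam of rays. We show that many of the rays leaving the dimple never come close to it again, so that they have stable manifolds with bounds independent of $\eps$. There are enough of these rays that, for {\em every} small $\eps$, the fold makes one such manifold tangent to the time reversal of another. The tangency splits quickly as $\eps$ varies, since the wall at the inflection point has slope about $\sqrt{6\eps}$.

\medskip
\textbf{NOTATIONS.} We write $a\lesssim b$ if $a\le \mathrm{const}\cdot b$, and $a\approx b$ if $a\lesssim b\lesssim a$. A dot denotes the derivative along a curve. All the tables share the collision space $\cM=[0,3\pi]\times[0,\pi]$, with coordinates $\ph=3t/2$ and $\theta$, the angle from the positive tangent to the outgoing velocity. The collision map is $T_\eps$. For the cardioid we write $T=T_0$ and $z=z_0$, and we call $P=1$ the cusp. A curve in $\cM$ is {\em increasing} or {\em decreasing} if it is so as a graph of $\theta$ over $\ph$.

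An elliptic periodic orbit is {\em nondegenerate} if it has no resonance of order at most $4$ and its first Birkhoff coefficient is not zero. Such an orbit persists under a small change of $\eps$. By Moser's theorem it is surrounded by arbitrarily small invariant discs, the {\em islands}.

\section{The beams, the fold, the islands}

We begin with the cardioid. Since $z'(t)=4\sin(t/2)e^{3it/2}$, the coordinate $\ph$ is the direction of the tangent, and the radius of curvature is $R(\ph)=\frac83\sin(\ph/3)$. We put
$$
\rho=R\sin\theta,\qquad r=\min\{\ph,3\pi-\ph\}\approx R .
$$
From $z(t)-P=4\sin^2(t/2)e^{it}$ we see that the collisions aimed at the cusp form the decreasing segment
$$
S=\{\theta=\pi-\ph/3\}.
$$
The map $T$ is smooth on $\cR=\operatorname{int}\cM\setminus S$. On each compact subset of $\cR$, the map $T_\eps$ is smooth in the point and in $\eps$, for $|\eps|$ small.

The first lemma is an explicit form of Wojtkowski's inequality \cite{W}.

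\begin{Lemma}\label{DT}
Let $x_1=Tx_0$, let $\tau$ be the length of the chord joining these collisions, and let $h=|\ph_1-\ph_0|$. Then
$$
DT(x_0)=\frac1{\rho_1}\begin{pmatrix}C+\rho_1&\tau\\ C&C+\rho_0\end{pmatrix},
\qquad C:=\tau-\rho_0-\rho_1=\frac{16}{3\tau}\sin^4\frac h3>0 .
$$
\end{Lemma}

\begin{proof}
The chord has direction $\ph_0+\theta_0=\ph_1-\theta_1$ modulo $2\pi$. Its transversal displacements at the two ends are $-\rho_0\dot\ph_0$ and $\rho_1\dot\ph_1$, and they differ by $\tau(\dot\ph_0+\dot\theta_0)$. This gives the matrix.

To compute $C$, take $t_1>t_0$ and put $m=(t_0+t_1)/2$, $w=e^{im}\cos(h/3)$. Then
\begin{align*}
\Delta&:=z(t_1)-z(t_0)=4i\sin(h/3)\,e^{im}(1-w),\\
\Delta'&:=z'(t_1)-z'(t_0)=-4\sin(h/3)\,e^{im}(1-2w).
\end{align*}
We have $\tau^2=|\Delta|^2$ and $\tau(\rho_0+\rho_1)=\frac23\operatorname{Im}(\bar\Delta\Delta')$. Subtracting gives $\tau C=\frac{16}3\sin^2(h/3)(1-|w|^2)$.
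\end{proof}

Let $\psi=\ph-\theta$ be the direction of the incoming ray. For successive images of a curve, Lemma~\ref{DT} gives
\begin{equation}\label{rec}
\dot\psi_{k+1}=\dot\ph_k+\dot\theta_k=\dot\psi_k+2\dot\theta_k,\qquad
\rho_{k+1}\dot\theta_{k+1}=\rho_k\dot\theta_k+C_k\dot\psi_{k+1}.
\end{equation}
In particular increasing curves stay increasing. Along a curve we define
$$
g=\rho\,\dot\theta/\dot\psi,\qquad \xi=\langle z,e^{i\psi}\rangle-\rho-g .
$$
The incoming rays focus at distance $\rho+g$ before the collision, and $\xi$ is the coordinate of that focal point along the ray. If $p=\langle z,ie^{i\psi}\rangle$, then $(\psi,p)$ are area coordinates on the space of lines, and $dp/d\psi=-\xi$.

Fix a small $\eta>0$. No chord joins two points near the cusp on opposite sides of it, so $h$ stays away from $3\pi$. We can thus fix $c>0$ such that $C\ge2c$ for every chord with $h\ge\eta$, and $\tau\le 1/(2c)$ for every chord. Let $X$ be the set of points of $\operatorname{int}\cM$ at which no chord with $h<\eta$ arrives. It is closed in $\operatorname{int}\cM$.

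A {\em beam} is a $C^1$ curve $W\subset X$ along which
$$
\dot\psi>0,\qquad c\le g\le 1/c,\qquad \xi\ \text{is a $K_1$-Lipschitz function of}\ \psi .
$$
Its length $|W|\le4\pi$ is the increment of $\psi$. We denote by $\cC$ the class of parametrized beams $\gamma:(0,1)\to X$ such that
$$
\dot\psi\ge\delta,\qquad |\log\dot\psi(u)-\log\dot\psi(u')|\le K_2|u-u'|^{1/9}.
$$
These definitions always use the functions $\psi,g,\xi$ of the cardioid, even when we iterate $T_\eps$. On $\cC$ both $\dot\ph$ and $\dot\theta$ are bounded below, so the points $\gamma(u)$ stay away from $\partial\cM$ when $u$ stays away from $0$ and $1$. By the Arzel\`a--Ascoli theorem, $\cC$ is compact for $C^1$ convergence on compact subsets of $(0,1)$.

The next section is devoted to the following fact, in which $a_I$ is the increasing affine map from $[0,1]$ onto $I$.

\begin{itemize}
\item {\em Property} ({\bf P}). One can choose $K_1,K_2\ge2$, a small $\delta>0$, an integer $L\ge10$ and a compact set $\cK\subset\cR$ so that the following holds for all small $\eps\ge0$ and all $\gamma\in\cC$. For at least $9L/10$ of the intervals $I=[\frac iL,\frac{i+1}L]$, $0\le i<L$, there is $n\ge1$ with
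$$
T_\eps^k\gamma(I)\subset\cK\quad(0\le k<n),\qquad T_\eps^n\circ\gamma\circ a_I\in\cC .
$$
\end{itemize}

These choices are fixed for the rest of the section. Implicit constants may depend on them, but not on $\eps$. Let $O_\eps$ be the orbit of period two along the symmetry axis, between the {\em tip} $z_\eps(0)$ and the {\em apex} $z_\eps(\pi)$.

\begin{Lemma}\label{saddle}
For small $\eps>0$ the orbit $O_\eps$ is a saddle, and $W^s(O_\eps)$ contains a compact decreasing arc $\Sigma_\eps$ depending smoothly on $\eps$. After enlarging $\cK$, every $\gamma\in\cC$ has a point whose $T_\eps$-orbit stays in $\cK$ until it lands on $\Sigma_\eps$, at a distance from its ends that is bounded below.
\end{Lemma}

\begin{proof}
We first show that every compact subarc of $S\cap\operatorname{int}\cM$ is a $C^1$ limit of arcs of $W^s(O_\eps)$ as $\eps\to0$. Near the tip,
$$
z_\eps(\eps w)=z_\eps(0)+\eps^2(w^2+2iw)+O(\eps^3).
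$$
So the direction $\chi$ of the tangent can serve as a parameter. On any compact range of $\chi$ in $(0,\pi)$, the boundary point is $z_\eps(0)+O(\eps^2)$ in the $C^1$ sense. A ray arriving there with direction $\alpha$ leaves with direction $2\chi-\alpha$.

In the cardioid the apex is at distance $4$ from $P$, and the radius of curvature there is $8/3$. Rays from $P$ therefore refocus at distance $2$ from the apex, and not at $P$. By the implicit function theorem, any two points near the tip are joined by a unique ray with one reflection near the apex, and this ray depends smoothly on them. Hence the return map $(\alpha,\chi)\mapsto(\alpha',\chi')$ from the tip to the tip can be written as
$$
\chi=\frac{\pi+\alpha}2+O(\eps^2),\qquad \alpha'=O(\eps^2).
$$
The errors are functions of $(\alpha,\chi')$, estimated in $C^1$, for $|\alpha|\le\alpha_0$, with any fixed $\alpha_0<\pi$. These rays are not obstructed. Indeed, near $P$ the tangent direction decreases from about $\pi$ to about $0$ between the two inflection points, and stays close to these values beyond them.

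Pulling back graphs $\chi'=f(\alpha')$ by this map is a contraction. So the fixed point $(0,\pi/2)$ is a saddle, and its stable manifold contains a graph $\chi=(\pi+\alpha)/2+O(\eps^2)$ over $|\alpha|\le\alpha_0$, again in the $C^1$ sense. The corresponding incoming rays converge to the rays aimed at $P$ with $|\alpha|\le\alpha_0$. Their preceding collisions form the required arc.

Now let $\gamma\in\cC$. If no $T^k\gamma$ met $S$, each of them would be a connected increasing curve, of length at most $4\pi$. But by (\ref{rec}) these lengths grow at least linearly in $k$. Thus there is a first $k$ for which $T^k\gamma$ meets $S$, and the crossing is transversal. For small $\eps$, and for all curves of $\cC$ close to $\gamma$, the $k$-th image under $T_\eps$ then crosses the arc constructed above. Compactness of $\cC$ gives a single $\alpha_0$ and a single compact set of intermediate points.
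\end{proof}

We next construct the stable manifolds of many rays leaving $P$. Call $\cG\subset[0,1]$ {\em thick} if it is the intersection of nested unions of closed intervals of the following kind. Level $0$ consists of $[0,1]$, and each interval of level $j$ retains at least $9L/10$ of its $L$ equal parts at level $j+1$. Put $b(u)=\pi/2+\delta(2u-1)$.

\begin{Lemma}\label{leaves}
There is $r_0>0$ with the following property. For every small $\eps_0>0$ there are a thick set $\cG$ and functions $\beta_u(\zeta,\eps)$, $u\in\cG$, defined for $|\zeta-P|<r_0$ and $|\eps-\eps_0|<r_0$, such that:
\begin{enumerate}
\item $\beta_u(P,\eps_0)=b(u)$ and $\|\beta_u\|_{C^3}\lesssim1$.
\item The functions $e_u(\zeta)=\beta_u(\zeta,\eps_0)-b(u)$ satisfy
$$|e_u(\zeta)-e_{u'}(\zeta)|\lesssim|\zeta-P|\,|u-u'|.$$
\item For $\eps$ in some neighborhood of $\eps_0$, each $\beta_u$ is a $C^2$ limit of functions $\beta(\zeta,\eps)$ such that the line through $\zeta$ with direction $\beta(\zeta,\eps)$ hits the upper wall at a collision in $W^s(O_\eps)$.
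\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\gamma_0(u)$ be the first collision, in the table with parameter $\eps_0$, of the ray from $P$ with direction $b(u)$. In the cardioid this curve lies in the interior of $X$ and has
$$
\dot\psi=2\delta,\qquad \xi=\cos\psi,\qquad 2c\le g\le1/(2c).
$$
So $\gamma_0\in\cC$ for small $\eps_0$. Repeated use of Property ({\bf P}) produces a thick set $\cG$. Each of its intervals of level $j$ has an iterate of order at least $j$ in $\cC$, and stays in $\cK$ until then. For $u\in\cG$ the whole forward orbit of $\gamma_0(u)$ is in $\cK$.

Near $\cK$ the entries of $DT_\eps$ are uniformly positive, and the invariant area has a density bounded above and below. Orbit segments near $\cK$ are therefore uniformly hyperbolic, with decreasing stable directions. We use the Hadamard--Perron theorem for sequences of maps, with $\eps$ as a parameter \cite{HPS}, \cite[Section 6.2]{KH}. It says that the points whose $T_\eps$-orbits shadow the forward $T_{\eps_0}$-orbit of $\gamma_0(u)$ form a decreasing curve of uniform size, with uniform $C^3$ bounds in position and in $\eps$.

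In the cardioid, the incoming rays of a decreasing curve focus within distance $\rho$ of the collision. Here that is at least $2c$ away from $P$, and a definite distance remains for small $\eps$. So exactly one of these rays passes through each $\zeta$ near $P$. We call its direction $\beta_u(\zeta,\eps)$. This gives item 1.

For item 2 we recall why the stable line field is Lipschitz. Take two points at distance $\Delta$ whose forward orbits stay near $\cK$, and let $J_k$ be the expansion after $k$ steps. Let $n$ be the first time at which the orbits are a fixed small distance apart. By bounded distortion their distance is $O(J_k\Delta)$ for $k\le n$, so $J_n\gtrsim1/\Delta$. Since area is preserved, pulling back by $k$ steps contracts slopes by $O(J_k^{-2})$. The two stable slopes thus differ by
$$
O\Big(\sum_{k<n}J_k^{-2}J_k\Delta+J_n^{-2}\Big)=O(\Delta).
$$
The gradient of $\beta_u(\cdot,\eps_0)$ is a smooth function of the point, the ray and the stable slope. It follows that $|\nabla(\beta_u-\beta_{u'})|\lesssim|\beta_u-\beta_{u'}|$. Gronwall's inequality on the segment from $P$ to $\zeta$ gives item 2.

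For item 3, apply Lemma~\ref{saddle} to the iterate in $\cC$ of the interval of level $j$ containing $u$. We get $u_j\to u$ such that the orbit of $\gamma_0(u_j)$ stays in $\cK$ for $n_j\to\infty$ steps and then lands on $\Sigma_{\eps_0}$. Pull back $\Sigma_\eps$ along this orbit, for $\eps$ in a fixed small neighborhood of $\eps_0$. These are the graph transforms that define the stable manifolds above. By the inclination lemma, the resulting curves reach the uniform size and converge to the stable manifold of $\gamma_0(u)$, in $C^2$ jointly with $\eps$.
\end{proof}

To pass from tangencies to islands we use a known result, due to Mora and Romero \cite{MR} and Gonchenko and Gonchenko \cite{GG}.

\begin{quote}
{\em Let a smooth one-parameter family of area-preserving surface maps have a saddle periodic orbit. Suppose that at some parameter its stable and unstable manifolds have a quadratic tangency which splits with nonzero speed. Then this parameter is a limit of parameters having nondegenerate elliptic periodic orbits, with periods tending to infinity.}
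\end{quote}
The statement is local: the maps need only be smooth near the saddle and near the homoclinic orbit. We can now state and prove our result.

\begin{Theorem}\label{main}
There is $\eps_1>0$ such that the billiards in the lima\c{c}ons (\ref{lim}) have the following properties.
\begin{enumerate}
\item For a dense set of $\eps\in(0,\eps_1)$, the saddle $O_\eps$ has a quadratic homoclinic tangency which splits with nonzero speed.
\item For an open and dense set of $\eps\in(0,\eps_1)$, the map $T_\eps$ has a nondegenerate elliptic periodic orbit. For these parameters neither the collision map nor the billiard flow is ergodic.
\item For a residual set of $\eps\in(0,\eps_1)$, the map $T_\eps$ has infinitely many such orbits.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The theorem shows that the ergodic parameters near the cardioid form a nowhere dense set. It does not decide whether this set contains some $\eps>0$. One may also ask whether the islands occupy a set of parameters of small relative measure as $\eps\to0$. Our proof uses compactness and gives no numerical value for $\eps_1$.
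\end{Remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\eps=\mu^2$ and $t=\mu s$ with $s\in[1/2,1]$. This range contains the upper inflection point. Expanding (\ref{lim}), we find that the boundary point $\zeta$ and the tangent direction $\chi$ are
$$
\zeta=P+\mu^2Z(s,\mu),\qquad \chi=\mu\Big(\frac{3s}2+\frac1s\Big)+\mu^2Y(s,\mu),
$$
with $Z$ and $Y$ smooth up to $\mu=0$.

Two rays leaving $\zeta$ with directions $\beta^+$ and $\beta^-$ are the future and the reversed past of one trajectory exactly when $\beta^++\beta^-=\pi+2\chi$. For two functions $\beta^\pm(\zeta,\eps)$ we therefore consider
$$
G(s,\mu)=\beta^+(\zeta,\mu^2)+\beta^-(\zeta,\mu^2)-\pi-2\chi .
$$
If $\|\beta^\pm\|_{C^2}\lesssim1$, then
\begin{gather*}
G_s=-2\mu\Big(\frac32-\frac1{s^2}\Big)+O(\mu^2),\qquad
G_{ss}=-\frac{4\mu}{s^3}+O(\mu^2),\\
G_\mu=-\Big(3s+\frac2s\Big)+O(\mu).
\end{gather*}
So for small $\mu$ the function $G(\cdot,\mu)$ has a unique maximum, which is interior and nondegenerate. Its value $M(\mu)$ satisfies $M'(\mu)<0$.

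Fix any small $\eps_0=\mu_0^2$, and take $\beta^+=\beta_u$, $\beta^-=\beta_v$ from Lemma~\ref{leaves}. We claim that $M(\mu_0)=0$ for some $u,v\in\cG$. Write
$$
\frac{M(\mu_0)}{2\delta}=u+v-1+E(u,v)=:\Psi(u,v).
$$
By items 1 and 2 of Lemma~\ref{leaves}, $|E|\lesssim\mu_0$ and $E$ has Lipschitz constant $O(\mu_0^2)$ on $\cG\times\cG$. Extend $E$ to $[0,1]^2$ with the same bounds.

We construct nested pairs of intervals of level $j$ whose centers $(u_j,v_j)$ satisfy
$$
|\Psi(u_j,v_j)|\le\tfrac35L^{-j}.
$$
For $j=0$ this holds because $\mu_0$ is small. Given the pair of level $j$, choose an integer $m$ with
$$
|\Psi(u_j,v_j)+mL^{-j-1}|\le\tfrac12L^{-j-1}.
$$
Then $|m|\le\frac35L+\frac12$. There are $L-|m|>L/5$ pairs of subintervals whose centers have sum $u_j+v_j+mL^{-j-1}$, and each subinterval occurs in at most one such pair on its side. At most $L/10$ subintervals are discarded on each side, so one of these pairs is retained at level $j+1$. Moving to its centers changes $E$ by $O(\mu_0^2L^{-j})$, which is at most $\frac1{10}L^{-j-1}$ for small $\mu_0$. This completes the induction, and the limit of $(u_j,v_j)$ proves the claim.

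Now replace $\beta_u$ and $\beta_v$ by the approximations in item 3 of Lemma~\ref{leaves}. The corresponding functions $M$ converge uniformly near $\mu_0$. Their limit changes sign at $\mu_0$, so they have zeros that tend to $\mu_0$.

For these approximations, the curve $\theta=\beta^+-\chi$ lies in $W^s(O_\eps)$. By time reversal, the curve $\theta=\pi+\chi-\beta^-$ lies in $W^u(O_\eps)$. Both are graphs over $s$, and their difference is $G$. At a zero of $M$ they have a quadratic tangency, and it splits with nonzero speed because $G_\mu\ne0$. Since $\eps_0$ was arbitrary, item 1 follows.

Let $U_N$ be the set of $\eps\in(0,\eps_1)$ for which there is a nondegenerate elliptic orbit of period greater than $N$. It is open. It is dense by item 1 and the result quoted above, applied in the area coordinates $(\text{arclength},\cos\theta)$. The set $U_1$ gives item 2, and $\bigcap_NU_N$ gives item 3.
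\end{proof}

\section{Growth: Proof of Property ({\bf P})}

We prove the property for the cardioid, with some room to spare, and perturb at the end. The difficulty comes from the orbits that glide along the wall and from those that hit near the cusp. For the first we use Lazutkin's adiabatic invariant \cite{La}. For the second we use homogeneity strips, as in Bunimovich, Sinai and Chernov \cite{BSC}. The two are combined in a one-step expansion estimate of the kind introduced by Chernov and Zhang \cite{CZ}. Unless we say otherwise, implicit constants now depend only on $\eta$.

Choose a threshold $\eta_*\in(\eta,2\eta)$ and call a chord {\em short} if $h<\eta_*$. All estimates are uniform in $\eta_*$. By the symmetry of the table, it suffices to write them for short chords along which $\ph$ increases.

\begin{Lemma}\label{short}
For a short chord from $x_0$ to $x_1$, put $m=(\ph_0+\ph_1)/2$, $\bar R=R(m)$ and $\omega=h/\bar R\lesssim1$.
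\begin{enumerate}
\item $\theta_0\approx\theta_1\approx h$, and $\theta_0-\theta_1$ has the sign of $R'(m)$.
\item $\theta_i^3R(\ph_i)=(h/2)^3\bar R\,(1+O(\omega^2))$ for $i=0,1$.
\item Every entry $A$ of the matrix $\rho_1DT(x_0)$ satisfies
$$
\frac{|\dot A|}{A}\lesssim\frac{|\dot\theta_0|+|\dot\theta_1|}{h}+\frac{|\dot\ph_0|+|\dot\ph_1|}{\bar R}.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $R\lesssim\bar R$ on $[\ph_0,\ph_1]$, and $R\approx\bar R$ on the middle half of this interval. The chord is the vector $\int_{\ph_0}^{\ph_1}Re^{i\ph}d\ph$. Hence $\tau\approx h\bar R$ and $\theta_i\approx h$. Moreover $\theta_0=h/2+\vartheta$ and $\theta_1=h/2-\vartheta$, where
$$
\tan\vartheta=\frac{\int_{-h/2}^{h/2}R(m+y)\sin y\,dy}{\int_{-h/2}^{h/2}R(m+y)\cos y\,dy}.
$$
For our $R$ the numerator has the sign of $R'(m)$. Taylor's formula gives
$$
\vartheta=\frac{h^2R'(m)}{12\bar R}+O(h^2\omega^2),\qquad
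R(m\mp h/2)=\bar R\Big(1\mp\frac{hR'(m)}{2\bar R}+O(\omega^2)\Big).
$$
The first order terms cancel in $\theta_i^3R(\ph_i)$, which proves item 2.

For item 3, note that $h=\theta_0+\theta_1$. The bound for $\tau$ follows by differentiating
$$
\tau=h\,\Big|\int_0^1R(\ph_0+yh)e^{iyh}dy\Big|,
$$
and the bound for $C$ then follows from Lemma~\ref{DT}. Finally $C+\rho_i\approx\tau$. Indeed, if $R(\ph_i)\ge\bar R/2$ then $\rho_i\gtrsim\tau$; otherwise $\bar R\lesssim h$, and $C\approx h^3/\bar R\gtrsim\tau$. Since $|\dot\rho_i|\lesssim h|\dot\ph_i|+\bar R|\dot\theta_i|$, the diagonal entries satisfy the bound too.
\end{proof}

The {\em excursion} of $x_1\in X$ is the maximal sequence of collisions $x_1,\dots,x_n$ joined by short chords. We put $Fx_1=x_{n+1}\in X$. The quantities $h_k,\bar R_k,\omega_k$ refer to the chord from $x_k$ to $x_{k+1}$, for $k<n$.

\begin{Lemma}\label{exc}
In an excursion with $n$ collisions,
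$$
n^{-1}\lesssim\sin\theta_k\lesssim n^{-3/4},\qquad \rho_k\lesssim n^{-1},\qquad
r_n\lesssim n^{-3/4},\qquad \sum_{k<n}\bar R_k^{-1}\lesssim n .
$$
Moreover $r_k\approx\bar R_k\approx\bar R_{k-1}$ for $1<k<n$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{short}, consecutive short chords have comparable $h$. The last assertion follows.

The segments from $\ph$ to $\ph+h$ are chords for $h<\min\{\eta,3\pi-\ph\}$, and they leave at an angle $\approx h$. So if $\theta$ is less than a small multiple of $\min\{\eta,3\pi-\ph\}$, the outgoing chord has $h<\eta$. The same holds for the incoming chord, with $\ph$ in place of $3\pi-\ph$. When $n=1$ this gives $\sin\theta_1\gtrsim1$, and the lemma holds.

Let $n\ge2$. Consider the chords with $m<3\pi/2$, numbered by increasing distance from the cusp. Their angles decrease, so the $j$-th of them, with its own values of $h$ and $\bar R$, has $\bar R\gtrsim jh$. That is, $\omega\lesssim1/j$. The same is true on the other half of the boundary, whence $\sum\omega_k^2\lesssim1$.

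Put $I_k=h_k^3\bar R_k$. Consecutive values are comparable, and item 2 of Lemma~\ref{short} gives
$$
|\log(I_k/I_{k-1})|\lesssim\omega_k^2+\omega_{k-1}^2 .
$$
So $I_k\approx y^3$ for a single number $y$. Since $h_k\lesssim\bar R_k\lesssim1$, we get $y\lesssim h_k\lesssim y^{3/4}$ and $\rho_k\lesssim y$.

Each short chord contributes $\approx y$ to the integral $\int R^{1/3}d\ph$, so $n\lesssim1/y$. If $y$ is small, the observation about small angles shows that $r_1,r_n\lesssim y^{3/4}$ and that the excursion runs along almost the whole boundary. Therefore $y\approx1/n$. This is also true when $y$ is bounded below. Finally,
$$
\sum_{k<n}\bar R_k^{-1}\approx y^{-1}\sum_{k<n}h_k\bar R_k^{-2/3}\lesssim n\int_0^{3\pi}R^{-2/3}d\ph\lesssim n.\qedhere
$$
\end{proof}

Let $j_0$ be a large integer, to be chosen later. We cut a beam at the points where $n$ changes, where one of $x_1,\dots,x_n$ lies on $S$, and where $r_1$ or $r_n$ equals $j^{-2}$ for some $j\ge j_0$. The open arcs that remain are its {\em pieces}. On each piece $F=T^n$ is smooth, and we put $J=\dot\psi_{n+1}/\dot\psi_1$.

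\begin{Lemma}\label{piece}
If $K_1$ is large enough, every piece of a beam has the following properties.
\begin{enumerate}
\item $J\ge\Lambda:=1+3c/4$, and $J\gtrsim n^2+n^{3/4}(r_1^{-1}+r_n^{-1})$.
\item Its image is a beam in the interior of $X$, with $2c\le g\le1/(2c)$ and with Lipschitz constant at most $K_1-1$.
\item On a subarc whose image has length $\ell$, the oscillation of $\log J$ is $O(\ell^{1/9})$, with a constant depending on $K_1$ and $j_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (\ref{rec}), the quantities $\dot\psi_k$ and $\rho_k\dot\theta_k$ increase with $k$, and $\rho_1\dot\theta_1\ge c\dot\psi_1$. Hence
$$
J\ge1+2c\sum_{k=1}^n\rho_k^{-1}.
$$
Item 1 follows from $\rho_k\le8/3$ and Lemma~\ref{exc}. Also $g_{n+1}=C_n+\rho_n\dot\theta_n/\dot\psi_{n+1}$ lies between $C_n$ and the length of the last chord. This gives the bounds on $g$ in item 2.

Write $\sigma=\dot\psi_{n+1}$. Again by (\ref{rec}),
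\begin{equation}\label{sig}
0<\dot\theta_k\le\dot\ph_k\le\sigma,\qquad \sum_{k=1}^n\dot\theta_k\le\sigma,\qquad \sigma\le2\dot\ph_n .
\end{equation}
Let $B_k=\rho_{k+1}DT(x_k)$ and
$$
\begin{pmatrix}U\\ V\end{pmatrix}=B_{n-1}\cdots B_1\begin{pmatrix}g_1+\rho_1\\ g_1\end{pmatrix}.
$$
Then
$$
J=\frac{U+V}{\rho_1\cdots\rho_n},\qquad
\xi_{n+1}=\langle z(t_n),e^{i\psi_{n+1}}\rangle+\rho_n\frac U{U+V}.
$$
The numbers $U$ and $V$ are sums of products of positive terms. So their logarithmic derivatives are bounded by the sum, over the factors, of the largest logarithmic derivative of an entry. Since $|\dot g_1+\dot\xi_1|+|\dot\rho_1|\lesssim\dot\ph_1$, Lemmas~\ref{short} and~\ref{exc} together with (\ref{sig}) give
\begin{equation}\label{UV}
|\dot U|/U+|\dot V|/V\lesssim|\dot\xi_1|+n\sigma .
\end{equation}

Regard $\xi_{n+1}$ as a function of the point and of $\xi_1$. At fixed $\xi_1$, its derivative along the beam is $O(\sigma)$, by (\ref{UV}) and $\rho_n\lesssim1/n$. Its derivative with respect to $\xi_1$ has modulus $J^{-2}$, because the map on lines preserves $d\psi\,dp$. The new Lipschitz constant is therefore at most $O(1)+\Lambda^{-3}K_1$. This is at most $K_1-1$ for large $K_1$, which proves item 2.

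Adding the logarithmic derivatives of the $\rho_k$ to (\ref{UV}), we find
$$
|\dot J|/J\lesssim|\dot\xi_1|+n\sigma+\dot\ph_1/r_1+\dot\ph_n/r_n .
$$
We integrate this over the subarc. The first term gives $O(\ell)$. In a strip $(j+1)^{-2}<r<j^{-2}$ the increment $\Delta\ph$ is $O(r^{3/2})$, so $\Delta\ph/r\lesssim(\Delta\ph)^{1/3}\le\ell^{1/3}$. Outside the strips $r\ge j_0^{-2}$. This handles the last two terms.

If $x_n$ is in a strip, then $\ell\le2\Delta\ph_n\lesssim r_n^{3/2}\lesssim n^{-9/8}$, so $n\ell\lesssim\ell^{1/9}$. Otherwise $n$ is bounded in terms of $j_0$. Item 3 follows.
\end{proof}

We fix $K_1$, and we put $q=9/10$.

\begin{Lemma}\label{one}
One can choose $j_0$ and $\delta_0>0$ so that the following holds. Every beam with $|W|\le\delta_0$ is, up to a countable set, a disjoint union of pieces $W_i$ for $F$ or for $F^2$ whose minimal expansions $\Lambda_i$ satisfy
$$
\sum_i\Lambda_i^{-q}\le1 .
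$$
The threshold $\eta_*$ may depend on $W$.
\end{Lemma}

\begin{proof}
Call a piece {\em deep} if $r_1<j_0^{-2}$ or $r_n<j_0^{-2}$ on it. We first estimate the deep pieces of an arbitrary beam.

Along an increasing curve, $\ph_1$ and $\theta_0+\theta_1$ increase with the starting point $x_0$. So the points followed by a short chord with $\ph$ increasing form an initial arc of the curve, and those followed by a short chord with $\ph$ decreasing form a final arc. By induction, each value of $n$ is taken on at most two arcs. On each of these, $x_n$ crosses $S$ at most once, and there are $O(1)$ cuts for each $j\ge j_0$. Assign every piece to its left endpoint. Item 1 of Lemma~\ref{piece} gives
$$
\sum_{\rm deep}\Lambda_i^{-q}\lesssim\sum_{n\ge1}\sum_{j\ge j_0}\big(n^2+n^{3/4}j^2\big)^{-q}.
$$
The sum over all $j\ge1$ is $O(n^{5/8-2q})$, which is summable in $n$. So the right side tends to zero as $j_0\to\infty$. We fix $j_0$ so that the deep sum of every beam is at most $\kappa:=(1-\Lambda^{-q})/3$.

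On a beam we have $\dot\theta\approx\dot\ph$ and $\rho\dot\ph\lesssim\dot\psi$. Hence its diameter is $O(|W|^{1/3})$. By compactness it is enough to prove the lemma for the beams in a small neighborhood of a given point $x_*\in\overline X$. If $x_*$ is an interior point of $\cM$, we choose $\eta_*$ different from the value of $h$ on every chord of its orbit, including a last chord ending at the cusp. There are three cases.

\medskip
{\bf Case 1.} {\em $x_*\in\partial\cM$.} Near $x_*$ either $r_1$ or $\sin\theta_1$ is small. If $\sin\theta_1$ is small, Lemma~\ref{exc} shows that $n$ is large and $r_n$ is small. All the pieces are deep, and the sum is at most $\kappa$.

\medskip
{\bf Case 2.} {\em The excursion of $x_*$ does not meet $S$.} Then $n$ is constant and $F$ is smooth near $x_*$. The conditions $r_1,r_n\ge j_0^{-2}$ cut out a single arc, so at most one piece is not deep. The sum is at most $\Lambda^{-q}+\kappa$.

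\medskip
{\bf Case 3.} {\em The excursion of $x_*$ meets $S$.} A beam near $x_*$ is mapped smoothly up to that collision, where $S$ divides it into at most two arcs. On at least one side of $S$ the next collision is as close to the cusp as we wish.

Consider an arc on such a side. If the chord leading to the cusp is short, the collision near the cusp is the last of the excursion, because an intermediate collision has $r_k\gtrsim h_{k-1}$. Then all the pieces of this arc are deep. If the chord is not short, the arc has at most one piece which is not deep, and its image lies in $\{r<j_0^{-2}\}$. We apply $F$ to that image once more. All its pieces are deep, so they contribute at most $\kappa$.

If there is an arc on a side where the rays pass by the cusp, they cross the table with $h$ close to $3\pi/2$. The excursion ends there, and this arc has at most one piece which is not deep. Altogether the sum is at most $\Lambda^{-q}+3\kappa=1$.
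\end{proof}

\medskip
{\bf Conclusion.} Let $\gamma\in\cC$. We build a tree of beams with root $\gamma$. A node $W$ is an iterate of $\gamma$ restricted to an open interval $I_W$, and we let $D_W$ be the infimum of $d\psi/du$ on it. We stop at $W$ if $D_W\ge2\delta L$. Otherwise we divide $W$ into at most $1+|W|/\delta_0$ arcs of length at most $\delta_0$. The children of $W$ are the images of the pieces given by Lemma~\ref{one} for these arcs.

The number $D_W$ grows by a factor at least $\Lambda$ in each generation. So the tree has finite depth, and the intervals of the stopped nodes cover $(0,1)$ up to a countable set. Lengths of subarcs also grow geometrically, so we can sum item 3 of Lemma~\ref{piece} over the generations. On a subarc of a node, of length $\ell$, the logarithm of the total expansion oscillates by at most $C_1\ell^{1/9}$. Here $C_1$ does not depend on $K_2$, $\delta$ or $L$.

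Suppose that $I=[\frac iL,\frac{i+1}L]$ is contained in $I_W$ for a stopped node $W$; we call such an interval {\em good}. Let $\gamma_I=T^n\circ\gamma\circ a_I$ be the corresponding part of $W$. Along it $\dot\psi\ge2\delta$. If $K_2L^{-1/9}\le1$, the oscillation of $\log\dot\psi$ along $\gamma_I$ is at most $1+C_1(4\pi)^{1/9}$. Hence $\dot\psi\le C_2$, with $C_2$ independent of $K_2$, $\delta$ and $L$. The H\"older constant of $\log\dot\psi$ is then at most $1+C_1C_2^{1/9}$. We fix
$$
K_2=2+C_1C_2^{1/9}.
$$
Together with item 2 of Lemma~\ref{piece}, this shows that $\gamma_I\in\cC$, with a margin in every defining inequality.

It remains to count the good intervals. From now on implicit constants may depend on $K_1,K_2,j_0,\delta_0$, but not on $\delta$ or $L$. For every node we have $|W|\approx D_W|I_W|$. If $W$ is not stopped, Lemma~\ref{one} gives
$$
\sum_{W'\ \text{child of}\ W}D_{W'}^{-q}\le\Big(1+\frac{|W|}{\delta_0}\Big)D_W^{-q}
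\le D_W^{-q}+O\big(|I_W|\,D_W^{1-q}\big).
$$
We add these inequalities over all the nodes that are not stopped. For a fixed $u$, the values of $D_W$ at such nodes with $u\in I_W$ grow geometrically and are less than $2\delta L$. Therefore
$$
\sum_{W\ \text{stopped}}D_W^{-q}\lesssim\delta^{-q}+(\delta L)^{1-q}.
$$
The part of $I_W$ that is not covered by good intervals has measure at most
$$
\min\{|I_W|,2/L\}\lesssim D_W^{-q}L^{q-1}.
$$
So the proportion of intervals that are not good is
$$
O\big(\delta^{-q}L^{q-1}+\delta^{1-q}\big).
$$
We choose first $\delta$ small and then $L$ large, so that this is less than $1/10$.

Finally we perturb. For a good interval $I$, the orbit of $\gamma(I)$ up to time $n$ is a compact set that avoids all the cuts defining the pieces. For every curve of $\cC$ close enough to $\gamma$, the estimates above remain valid on $I$, with the same $n$ and still with a margin. By compactness of $\cC$, we may thus use finitely many times $n$ and a single compact set $\cK\subset\cR$ containing these orbits in its interior.

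Along these orbits $T_\eps^n$ converges to $T^n$ in $C^3$ as $\eps\to0$. The curves $\gamma_I$ lie in a compact subset of the interior of $X$. Replacing $T$ by $T_\eps$ therefore changes their values of $\dot\psi$ and $g$, and their Lipschitz and H\"older constants, by $o(1)$, uniformly. The margins absorb this change, so $T_\eps^n\circ\gamma\circ a_I\in\cC$ for small $\eps$. This proves Property ({\bf P}). \qed

\begin{thebibliography}{99}

\bibitem{BG} L. A. Bunimovich, A. Grigo, Focusing components in typical chaotic billiards should be absolutely focusing, {\em Comm. Math. Phys.} {\bf 293} (2010), 127--143.

\bibitem{BSC} L. A. Bunimovich, Ya. G. Sinai, N. I. Chernov, Statistical properties of two-dimensional hyperbolic billiards, {\em Russian Math. Surveys} {\bf 46} (1991), no. 4, 47--106.

\bibitem{CZ} N. Chernov, H.-K. Zhang, Billiards with polynomial mixing rates, {\em Nonlinearity} {\bf 18} (2005), 1527--1553.

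\bibitem{Du} P. Duarte, Plenty of elliptic islands for the standard family of area preserving maps, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 11} (1994), 359--409.

\bibitem{DB} H. R. Dullin, A. B\"acker, About ergodicity in the family of lima\c{c}on billiards, {\em Nonlinearity} {\bf 14} (2001), 1673--1687.

\bibitem{GG} M. S. Gonchenko, S. V. Gonchenko, On cascades of elliptic periodic points in two-dimensional symplectic maps with homoclinic tangencies, {\em Regul. Chaotic Dyn.} {\bf 14} (2009), 116--136.

\bibitem{H} A. Hayli, T. Dumont, J. Moulin-Ollagnier, J.-M. Strelcyn, Quelques r\'esultats nouveaux sur les billards de Robnik, {\em J. Phys. A} {\bf 20} (1987), 3237--3249.

\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, {\em Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KH} A. Katok, B. Hasselblatt, {\em Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

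\bibitem{La} V. F. Lazutkin, The existence of caustics for a billiard problem in a convex domain, {\em Math. USSR Izv.} {\bf 7} (1973), 185--214.

\bibitem{LW} C. Liverani, M. P. Wojtkowski, Ergodicity in Hamiltonian systems, {\em Dynamics Reported} (N.S.) {\bf 4} (1995), 130--202.

\bibitem{Ma} R. Markarian, New ergodic billiards: exact results, {\em Nonlinearity} {\bf 6} (1993), 819--841.

\bibitem{MR} L. Mora, N. Romero, Moser's invariant curves and homoclinic bifurcations, {\em Dynam. Systems Appl.} {\bf 6} (1997), 29--42.

\bibitem{N} S. Newhouse, The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms, {\em Publ. Math. IH\'ES} {\bf 50} (1979), 101--151.

\bibitem{R} M. Robnik, Classical dynamics of a family of billiards with analytic boundaries, {\em J. Phys. A} {\bf 16} (1983), 3971--3986.

\bibitem{Sz} D. Sz\'asz, On the K-property of some planar hyperbolic billiards, {\em Comm. Math. Phys.} {\bf 145} (1992), 595--604.

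\bibitem{TR} D. Turaev, V. Rom-Kedar, Elliptic islands appearing in near-ergodic flows, {\em Nonlinearity} {\bf 11} (1998), 575--600.

\bibitem{W} M. Wojtkowski, Principles for the design of billiards with nonvanishing Lyapunov exponents, {\em Comm. Math. Phys.} {\bf 105} (1986), 391--414.

\end{thebibliography}
\end{document}
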